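# A short proof of the sharp bounds between Rauzy complexity and block entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becher, Carton and Figueira proved sharp bounds for the lower and upper block entropies of a binary sequence in terms of Rauzy's complexity functions. We derive all eight of their inequalities from one telescoping sum over the windows of a finite word. Their characterization of block entropy by conditional entropy, which is the main part of their proof, is not needed. For sharpness, a single construction attains every point of the permitted region exactly.

## 1. The theorem

Words are binary and are indexed from 0. We write $w[i:j)$ for the factor in positions $i,\dots,j-1$, and $|w|_u$ for the number of possibly overlapping occurrences of $u$ in $w$. Logarithms are in base 2, and $0\log0=0$.

Let $w$ have length $n$, and let $0\le \ell<n$. The least number of errors made in predicting each symbol of $w$ from the $\ell$ preceding ones is

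$$
E_\ell(w)=\min_{f:\{0,1\}^\ell\to\{0,1\}}\#\{\,i:\ \ell\le i<n,\ w[i]\ne f(w[i-\ell:i))\,\}.
$$

The best $f$ predicts the more frequent successor of each context. A predictor with a longer context may ignore the extra symbols, and it is tested on fewer positions. Hence

$$
E_\ell(w)=\sum_{|u|=\ell}\min\bigl(|w|_{u0},|w|_{u1}\bigr),
\qquad n\ge E_0(w)\ge E_1(w)\ge\cdots. \tag{1}
$$

Let $\widetilde w$ be the reversal of $w$. Rauzy's functions [R] and the non-aligned block entropy are

$$
\gamma_\ell(w)=\frac{E_\ell(w)}{n-\ell},\qquad
\beta_\ell(w)=\gamma_\ell(\widetilde w),\qquad
h_\ell(w)=-\frac1\ell\sum_{|u|=\ell}\frac{|w|_u}{n-\ell+1}\log\frac{|w|_u}{n-\ell+1},
$$

for $\ell\ge1$. Thus $\beta_\ell$ is the error rate of predicting each symbol from the $\ell$ following ones. For an infinite sequence $x$, put

$$
\underline\gamma(x)=\lim_{\ell\to\infty}\liminf_{n\to\infty}\gamma_\ell(x[0:n)),\qquad
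\overline\gamma(x)=\lim_{\ell\to\infty}\limsup_{n\to\infty}\gamma_\ell(x[0:n)),
$$

and define $\underline\beta,\overline\beta,\underline h,\overline h$ in the same way. The outer limits exist for $\gamma$ and $\beta$ by the monotonicity in (1). They exist for $h$ by [ZL, KS], although our argument does not depend on this (see the end of Section 3).

Finally, let $\mathfrak h(t)=-t\log t-(1-t)\log(1-t)$ and

$$
R=\{(a,b):\ 0\le a\le \tfrac12,\ \ 2a\le b\le\mathfrak h(a)\}.
$$

**Theorem.**

**(i)** *For every $x\in\{0,1\}^{\mathbb N}$,*

$$
\begin{aligned}
2\underline\gamma(x)&\le\underline h(x)\le\mathfrak h(\underline\gamma(x)), &\qquad
2\overline\gamma(x)&\le\overline h(x)\le\mathfrak h(\overline\gamma(x)),\\
2\underline\beta(x)&\le\underline h(x)\le\mathfrak h(\underline\beta(x)), &\qquad
2\overline\beta(x)&\le\overline h(x)\le\mathfrak h(\overline\beta(x)).
\end{aligned}
$$

**(ii)** *For every $(a,b)\in R$ there is an $x\in\{0,1\}^{\mathbb N}$ with*

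$$
\underline\gamma(x)=\overline\gamma(x)=\underline\beta(x)=\overline\beta(x)=a,
\qquad \underline h(x)=\overline h(x)=b.
$$

## 2. Previous work and what is new

**Known results.** Part (i), together with the sharpness of the bounds, is Theorem 1 of Becher, Carton and Figueira [BCF]. Their revised version contains the simplest proof of the whole theorem that I know. It has three stages.

1. The block entropies are identified with limits of empirical conditional entropies (their Theorem 3). This takes two propositions, four corollaries and an $\varepsilon/3$ argument comparing two window lengths.
2. Conditional entropy is compared with prediction error, using the concavity of $\mathfrak h$.
3. Two constructions show sharpness (their Proposition 4). One attains $b=\mathfrak h(a)$. The other interleaves three sequences to get $b\le2a+\varepsilon$. The verifications are left to the reader.

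One of the four pairs of inequalities is older. Feder, Merhav and Gutman [FMG] proved $2\pi\le\rho\le\mathfrak h(\pi)$ for finite-state predictability $\pi$ and finite-state compressibility $\rho$. Their theorem $\pi=\overline\gamma$ and the theorem $\rho=\overline h$ of Ziv and Lempel [ZL] turn this into the bounds for $(\overline\gamma,\overline h)$. As I recall, [FMG] also remarks that the whole region is attainable for that pair, so I claim no priority for that observation.

**What is new.** The contribution is a simpler proof of the full theorem.

- *Stage 1 is removed.* We compare the block entropy $h_m$ directly with an average of the prediction errors of all orders below $m$. This comparison holds for each finite word with no error term. Changes of window length and boundary effects then concern only the integers $E_\ell$, for which they are immediate.
- *No two entropies have to be compared.* Part (i) needs no stationarity, exact or approximate, no monotonicity of conditional entropy, and no continuity argument for the entropies of nearby block distributions. Reading words cyclically, as in [CFBM], would shorten stage 1, but that route would still use all three.
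- *One construction replaces the two in stage 3.* Its optimal predictor is asymptotically the constant 0, for every order and in both directions, so it can be verified in a few lines. It also removes the $\varepsilon$ from the sharpness statement of [BCF].

**Borrowed ideas.** The telescoping sum below is Shannon's chain rule written with counts. The convex region $R$ is the classical relation between entropy and error probability; see [FM] and its references. Averaging prediction errors over all orders is used in [FMG] and [CFBM] for a different purpose, the comparison of Markov predictors with automata. Concatenating longer and longer blocks goes back to Champernowne [C], and dilution by zeros is standard in finite-state dimension [DLLM].

Beyond elementary calculus, the only result we use without proof is the strong law of large numbers, in part (ii).

## 3. Proof of the inequalities

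On $[0,\frac12]$ the function $\mathfrak h$ is continuous, increasing and concave, so it lies above its chord $t\mapsto 2t$. Therefore $R$ is closed and convex, and it contains $(t,\mathfrak h(t))$ for every $t\in[0,\frac12]$.

**Lemma.** *Let $w$ be a word of length $n>m\ge1$, and let $N=n-m+1$. There is a number $g_m(w)$ such that*

$$
\bigl(g_m(w),\,h_m(w)\bigr)\in R, \tag{2}
$$

$$
E_m(w)-m\ \le\ N g_m(w)\ \le\ E_\ell(w)+\frac{\ell n}{m}\qquad(1\le\ell\le m). \tag{3}
$$

*Proof.* The word $w$ has $N$ windows $w[i:i+m)$. For $|u|\le m$, let $c_u$ be the number of these windows that begin with $u$. For $|u|<m$, put $t_u=\min(c_{u0},c_{u1})/c_u$, with $t_u=0$ if $c_u=0$. Since $c_u=c_{u0}+c_{u1}$, we have $t_u\in[0,\frac12]$ and

$$
c_u\,\mathfrak h(t_u)=c_u\log c_u-c_{u0}\log c_{u0}-c_{u1}\log c_{u1}.
$$

Sum over all $u$ with $|u|<m$, including the empty word. The right side telescopes:

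$$
\sum_{|u|<m}c_u\,\mathfrak h(t_u)=N\log N-\sum_{|u|=m}c_u\log c_u=mN\,h_m(w).
$$

Define $g_m(w)$ by

$$
\sum_{|u|<m}c_u\,t_u=mN\,g_m(w).
$$

Since $\sum_{|u|<m}c_u=mN$, the point $(g_m(w),h_m(w))$ is a weighted average of the points $(t_u,\mathfrak h(t_u))\in R$. This proves (2).

By its definition and (1), $Ng_m(w)$ is the mean of the $m$ numbers

$$
\sum_{|u|=j}\min(c_{u0},c_{u1})=E_j\bigl(w[0:N+j)\bigr),\qquad 0\le j<m.
$$

The prefix $w[0:N+j)$ omits fewer than $m$ symbols of $w$, so the $j$th number lies between $E_j(w)-m$ and $E_j(w)$. By the monotonicity in (1), all the numbers are at least $E_m(w)-m$. Those with $j\ge\ell$ are at most $E_\ell(w)$, and the other $\ell$ are at most $n$. This proves (3). ∎

*Proof of (i).* Let $w_n$ be $x[0:n)$ for all $n$, or the reversal of $x[0:n)$ for all $n$. Let $L$ stand for $\liminf_{n\to\infty}$ throughout, or for $\limsup_{n\to\infty}$ throughout. Put

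$$
r_m=L\,\gamma_m(w_n),\qquad a_m=L\,g_m(w_n),\qquad b_m=L\,h_m(w_n).
$$

Reversal does not change $h_m$. So the four choices give the four pairs in (i), and in each case we must show that $(\lim r_m,\lim b_m)\in R$.

The functions $2t$ and $\mathfrak h(t)$ are continuous and increasing on $[0,\frac12]$, so they commute with $L$. Hence (2) gives $(a_m,b_m)\in R$. Dividing (3) by $n$ and applying $L$ gives

$$
r_m\le a_m\le r_\ell+\ell/m\qquad(1\le \ell\le m).
$$

Taking $\ell=\lfloor\sqrt m\rfloor$ shows that $\lim a_m=\lim r_m$. Since $R$ is closed, the claim follows. ∎

The last step applies to every accumulation point of $(b_m)$. The convergence of $(b_m)$ therefore serves only to define $\underline h$ and $\overline h$.

## 4. Proof of sharpness

We prove (ii). If $a=0$, then $b=0$, and $x=000\cdots$ works. Suppose $a>0$. On $[a,\frac12]$ the continuous function $\mathfrak h(t)/t$ goes from $\mathfrak h(a)/a\ge b/a$ to $2\le b/a$, so it equals $b/a$ at some point $p$. With $\lambda=a/p\in(0,1]$ we have

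$$
a=\lambda p,\qquad b=\lambda\,\mathfrak h(p).
$$

**Construction.** Let $P(u)=p^{|u|_1}(1-p)^{|u|_0}$. Choose a sequence $y$ in which every nonempty word $u$ has limiting frequency $P(u)$. Almost every sequence of independent bits, each equal to 1 with probability $p$, has this property: for each $u$, apply the strong law of large numbers to the starting positions in each residue class modulo $|u|$.

Let $v_k$ be $y[0:\lfloor\lambda k\rfloor)$ followed by enough zeros to reach length $k$, and put

$$
x=v_1v_2v_3\cdots.
$$

**Frequencies.** For each fixed nonempty $u$ we have $|v_k|_u=k\mu(u)+o(k)$, where

$$
\mu(u)=\begin{cases}\lambda P(u)+1-\lambda&\text{if $u$ consists of zeros},\\ \lambda P(u)&\text{otherwise.}\end{cases}
$$

The prefix $x[0:n)$ consists of $O(\sqrt n)$ complete blocks $v_k$ and a remainder of length $O(\sqrt n)$. So all but $O(\sqrt n)$ of the occurrences of $u$ lie inside complete blocks. Summing over those blocks gives $|x[0:n)|_u=n\mu(u)+o(n)$.

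**Rauzy complexities.** Since $p\le\frac12$, we have $\mu(u1)=\lambda pP(u)\le\mu(u0)$. By (1), for every $\ell\ge1$,

$$
\lim_{n\to\infty}\gamma_\ell(x[0:n))=\sum_{|u|=\ell}\mu(u1)=\lambda p=a.
$$

The same holds for $\beta_\ell$, because $\mu(\widetilde u)=\mu(u)$. Thus all four Rauzy complexities equal $a$.

**Entropies.** Let $\varphi(t)=-t\log t$, a continuous map from $[0,1]$ into $[0,1]$. Then

$$
\lim_{n\to\infty}m\,h_m(x[0:n))=\sum_{|u|=m}\varphi(\mu(u)).
$$

Replacing $\mu$ by $\lambda P$ affects only the term $u=0^m$, so it changes this sum by at most 1. The resulting sum is

$$
\sum_{|u|=m}\varphi(\lambda P(u))=\varphi(\lambda)+\lambda m\,\mathfrak h(p)=\varphi(\lambda)+mb.
$$

Hence $\lim_n h_m(x[0:n))$ is within $2/m$ of $b$, and $\underline h(x)=\overline h(x)=b$. ∎
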